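\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{problem}[thm]{Problem}
\newtheorem{remark}[thm]{Remark}

\newcommand{\one}{\mathbf 1}
\newcommand{\real}{\mathbb R}
\newcommand{\jj}{\mathrm j}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{The Exact Delay Margin of Distributed Averaging Control in Power Systems: Arbitrary Switching \& Reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much communication delay distributed averaging-based integral (DAI) frequency control tolerates under arbitrary link failures. If both ends of each link see the same delay, the answer is exact. Units with damping $D_i$, gain $K_i$, cost coefficient $A_i$, at most $d_i$ active links and delays at most $h_i$ are locally stable in every interconnection if and only if
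\[
2d_iK_iA_i^2h_i\Big(1+\frac{K_ih_i}{4D_i}\Big)\le1\quad\text{for all } i.
\]
The delays may be heterogeneous and fast-varying, and the communication graph may be disconnected at every instant. The frequency is always restored, and the dispatch becomes optimal whenever the links with infinite total activity form a connected graph. If the two ends of a link may see different delays, we show that no criterion of this local type exists. Every given network is nevertheless stable under arbitrary switching when the product of gain and delay bound is small enough.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

A DAI controller restores the frequency of a power system and equalizes the marginal costs of generation through messages between neighboring units \cite{SDB13,ZMD15}. Its appeal is that no unit needs to know the whole network. Messages, however, arrive late or not at all. A tuning rule suited to this architecture should use local data only, should not require the communication graph to be connected at each instant, and should not give away gain needlessly. This paper determines when such a rule exists and finds the best one.

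\subsection{Literature Review on Delay-Robust DAI Control}

The closest earlier work is that of Schiffer, D\"orfler and Fridman \cite{SDF17}, whose model we adopt. They give sufficient linear matrix inequalities (LMIs) for local stability under fast-varying delays and switching among finitely many connected graphs. The LMIs involve the entire network and every admissible graph. For a delay common to all links, they also show that sufficiently small gains are stabilizing. They pose the extension to jointly connected topologies as an open question.

The LMI approach was extended to turbine-governor dynamics in \cite{ASF18} and to controller synthesis in \cite{ASF21}. In the absence of delays, exponential convergence under denial of service is proved in \cite{WDM18}, and low-gain stability for general plants in \cite{SP20}. Delay-independent stability can be achieved by changing the protocol, for instance through a scattering transformation \cite{KSD21,LWL22} or a buffer-free scheme \cite{RKAK}. We keep the protocol of \cite{SDF17}.

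More is known for consensus without physical dynamics. Exact margins for a fixed graph and a common delay are given in \cite{OM04,BF08}, and sufficient conditions for jointly connected graphs in \cite{LJ11}. Connectivity of the graph of persistent links suffices without delays \cite{HT13}, and also when only the neighbors' states are delayed \cite{PC23}. The last two results rely on ordering properties of consensus dynamics, which the swing equations destroy. We are not aware of an exact stability condition for DAI control with delays and switching.

\subsection{Contributions}

First, for \emph{reciprocal} delays, meaning that both ends of a link use samples of the same age, we prove robust stability under one scalar inequality per unit (Proposition~\ref{prop:main}). No connectivity is assumed. Optimal dispatch is reached under the weakest possible connectivity condition, and the convergence is exponential under joint connectivity.

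Second, we prove that the inequality is optimal (Proposition~\ref{prop:sharp}). Any unit that violates it belongs to an unstable network, even with one constant delay and graphs that are connected at all times.

Third, we treat non-reciprocal delays, which the model of \cite{SDF17} also allows. Arbitrarily small delays of this kind can destabilize (Proposition~\ref{prop:neg}). In particular, the LMIs of \cite{SDF17} do not certify the original closed loop in this case (Remark~\ref{rem:gap}). We give a valid replacement that needs no connectivity (Proposition~\ref{prop:pos} and Corollary~\ref{cor:trade}). Together with the first result, this answers the question on joint connectivity. As in \cite{SDF17}, all stability statements are local in the initial state.

Sections~\ref{sec:prel} and \ref{sec:model} set up the problem. Sections~\ref{sec:rec} and \ref{sec:nonrec} treat the two kinds of delays, and Section~\ref{sec:ex} evaluates the criterion on a benchmark. The longer proofs are in the appendix.

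\medskip\noindent\textbf{Notation.} We write $\one$ for the vector of ones, $e_i$ for the unit vectors, $\Pi=I-\one\one^\top/n$ and $\jj=\sqrt{-1}$. The Euclidean norm is $|\cdot|$ and the $\ell^1$ norm is $|\cdot|_1$. A sum over $\{i,k\}$ runs over unordered pairs. The positive constants $C,c$ may change from line to line. They may depend on the network, but not on the solution or the communication pattern.

\section{Preliminaries}\label{sec:prel}

\subsection{Algebraic Graph Theory}

A dynamic topology on $\{1,\dots,n\}$ is a family of measurable weights $w_{ik}=w_{ki}:\real_{\ge0}\to\real_{\ge0}$ with $w_{ii}=0$. Its Laplacian is $\mc L(t)$. A link $\{i,k\}$ is \emph{persistent} if $\int_0^\infty w_{ik}=\infty$, and these links form the \emph{persistent graph}. The topology is \emph{$(T,\eta)$-jointly connected}, where $T,\eta>0$, if for every $t$ the links with $\int_t^{t+T}w_{ik}\ge\eta$ form a connected graph. The topologies of \cite{SDF17} have weights in $\{0,1\}$ and are connected at all times, so they are $(1,n^{-2})$-jointly connected.

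\subsection{Power Network Model}

We use the lossless Kron-reduced model with constant voltages,
\begin{equation}\label{eq:swing}
\dot\theta=\omega,\qquad M\dot\omega=-D(\omega-\omega^d\one)+P^{\rm net}-\nabla U(\theta)-p,
\end{equation}
where $U(\theta)=-\sum_{\{i,k\}}b_{ik}\cos(\theta_i-\theta_k)$. The inertia matrix $M$ and the damping matrix $D$ are diagonal and positive definite. Further, $\omega^d$ is the nominal frequency, $P^{\rm net}$ is the constant net injection, and $-p$ is the secondary control. The lines, that is, the pairs with $b_{ik}>0$, form a connected graph, and $b_{ik}=0$ for all other pairs.

\section{DAI-Controlled Power System with Dynamic Communication Topology and Delays}\label{sec:model}

\subsection{Modeling}

With gains $K_i>0$ and cost coefficients $A_i>0$, the controller is
\begin{equation}\label{eq:dai}
\dot p_i=K_i(\omega_i-\omega^d)-K_iA_i\sum_kw_{ik}(t)\big[A_ip_i(t-\tau_{ik}(t))-A_kp_k(t-\tau_{ik}(t))\big].
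\end{equation}
Fix $d_i,h_i>0$, and let $d=\max_id_i$ and $h=\max_ih_i$. A \emph{communication pattern} consists of measurable weights and delays such that
\[
\sum_kw_{ik}(t)\le d_i,\qquad 0\le\tau_{ik}(t)\le\min\{h_i,h_k\}.
\]
It is \emph{reciprocal} if $\tau_{ik}=\tau_{ki}$ for all $i,k$. We write $K=\diag(K_i)$, $A=\diag(A_i)$, $\gamma_i=K_iA_i^2$ and $\Gamma=\diag(\gamma_i)$. The following assumption from \cite{SDF17} is in force throughout.

\begin{assumption}[\textbf{Existence of synchronized motion}]
There are $\theta_0^*\in\real^n$ and $p^*\in\operatorname{span}(A^{-1}\one)$ such that $\nabla U(\theta_0^*)=P^{\rm net}-p^*$ and $|\theta^*_{0,i}-\theta^*_{0,k}|<\pi/2$ on every line.
\end{assumption}

The \emph{synchronized motions} are the solutions $(\theta_0^*+(\omega^dt+s)\one,\ \omega^d\one,\ p^*)$ with $s\in\real$. They have nominal frequency and identical marginal costs $A_ip_i^*$.

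\subsection{Error States}

From now on, $\theta$ and $\omega$ denote the deviations from the motion with $s=0$. Put $q=A(p-p^*)$ and
\[
W(\theta)=U(\theta_0^*+\theta)-U(\theta_0^*)-\theta^\top\nabla U(\theta_0^*),\qquad
z_{ik}=q_i-q_k,\qquad y_{ik}(t)=z_{ik}(t-\tau_{ik}(t)).
\]
The closed loop \eqref{eq:swing}, \eqref{eq:dai} becomes
\begin{equation}\label{eq:err}
\begin{aligned}
\dot\theta&=\omega,\\
M\dot\omega&=-D\omega-\varphi,&\qquad \varphi&=\nabla W(\theta)+A^{-1}q,\\
\dot q_i&=K_iA_i\omega_i-\gamma_if_i,& f_i&=\textstyle\sum_kw_{ik}y_{ik}.
\end{aligned}
\end{equation}
The function $W$ depends only on $\Pi\theta$, and $H=\nabla^2W(0)$ is the Laplacian of a connected weighted graph. Fix $r_0>0$ such that $W$ is strongly convex on the ball of radius $r_0$ in $\one^\perp$. Since $\one^\top\varphi=\one^\top A^{-1}q$, we have
\begin{equation}\label{eq:alg}
|\Pi\theta|+|q|\le C\big(|\varphi|+|\Pi q|\big)\qquad\text{if }|\Pi\theta|\le r_0 .
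\end{equation}
Let $x=(\Pi\theta,\omega,q)$ and $\|x_t\|=|\Pi\theta(t)|+|\omega(t)|+\max_{[t-h,t]}|q|$. The right-hand side of \eqref{eq:err} is globally Lipschitz. So continuous initial data give a unique global solution, and by Gronwall's inequality
\begin{equation}\label{eq:gron}
\|x_t\|+|\dot q(t)|\le C\|x_0\|\qquad\text{for almost all } t\in[0,h].
\end{equation}

\subsection{Problem Formulation}

\begin{definition}[\textbf{Robust stability}]\label{def:rs}
The system \eqref{eq:err} is \emph{robustly stable} for a class of patterns if there are $r,C>0$ such that the following hold for every pattern in the class and every solution with $\|x_0\|\le r$.
\begin{enumerate}
\item[(i)] $\|x_t\|\le C\|x_0\|$ for all $t\ge0$.
\item[(ii)] $(\theta,\omega,q)$ converges to a limit $(\bar\theta,0,\bar q)$, with $\bar q_i=\bar q_k$ on every persistent link. If the persistent graph is connected, the solution converges to a synchronized motion.
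\item[(iii)] If the topology is $(T,\eta)$-jointly connected, then $\|x_t\|\le C'e^{-c't}\|x_0\|$, where $C',c'>0$ depend on the pattern only through $T$ and $\eta$.
\end{enumerate}
\end{definition}

Our classes of patterns are invariant under time shifts, so these properties are uniform in the initial time.

\begin{problem}[\textbf{Local conditions for robust stability}]\label{prob}
Find all unit data $(D_i,K_i,A_i,d_i,h_i)$ for which \eqref{eq:err} is robustly stable whatever the number of units, the inertias, the lines and the operating point.
\end{problem}

\section{Stability of the Closed-Loop System with Reciprocal Delays}\label{sec:rec}

Our main result is proved in Appendix~\ref{app:main}.

\begin{proposition}[\textbf{Robust stability}]\label{prop:main}
Suppose that
\begin{equation}\label{eq:crit}
2d_iK_iA_i^2h_i\Big(1+\frac{K_ih_i}{4D_i}\Big)\le1,\qquad i=1,\dots,n.
\end{equation}
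Then \eqref{eq:err} is robustly stable for the class of all reciprocal patterns.
\end{proposition}

The converse is proved in Appendix~\ref{app:sharp}.

\begin{proposition}[\textbf{Optimality}]\label{prop:sharp}
Suppose that the positive numbers $D,K,A,d,h$ violate \eqref{eq:crit}. Then there are a network of identical units with these data and a periodic topology, connected at all times, for which $x=0$ is unstable when all delays equal $h$. If $d\ge2$ is an integer, the weights can be taken in $\{0,1\}$. If $2dKA^2h>1$, the inertia can be prescribed arbitrarily.
\end{proposition}

Solving \eqref{eq:crit} for $K_ih_i$ settles Problem~\ref{prob} for reciprocal delays, including the boundary case.

\begin{corollary}[\textbf{Exact performance-robustness trade-off}]
Consider any collection of unit types $(D_i,K_i,A_i,d_i,h_i)$. All networks assembled from these types are robustly stable for reciprocal patterns if and only if every type satisfies
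\begin{equation}\label{eq:gain}
K_ih_i\le2D_i\bigg(\sqrt{1+\frac1{2d_iA_i^2D_i}}-1\bigg).
\end{equation}
\end{corollary}

\begin{remark}
The connectivity condition in Definition~\ref{def:rs}(ii) cannot be weakened. Assume \eqref{eq:crit}, and consider a reciprocal pattern in which no persistent link joins a nonempty proper subset $S$ to its complement $S^c$. Put
\[
m_S=\sum_{i\in S}\big(q_i/\gamma_i-\theta_i/A_i\big)\Big/\sum_{i\in S}A_i^{-1}.
\]
The difference $m_S-m_{S^c}$ vanishes on synchronized motions, and its derivative involves only the links across the cut. After time $t_0$ it therefore changes by at most $C\|x_{t_0}\|\int_{t_0}^\infty\sum_{i\in S,k\notin S}w_{ik}$. For large $t_0$, a solution that starts with $\theta=\omega=0$ and $q\equiv\delta\sum_{i\in S}e_i$, for small $\delta>0$, cannot converge to a synchronized motion.
\end{remark}

\section{Stability of the Closed-Loop System with Non-Reciprocal Delays}\label{sec:nonrec}

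Without reciprocity, the answer to Problem~\ref{prob} changes completely. The next result is proved in Appendix~\ref{app:neg}.

\begin{proposition}[\textbf{Instability for arbitrarily small delays}]\label{prop:neg}
Let $D,K,A,h>0$ be arbitrary. In each of the following settings there is a network of units with these data, and a periodic pattern with weights in $\{0,1\}$ and delays at most $h$, for which $x=0$ is unstable.
\begin{enumerate}
\item[(a)] There are four units with suitably chosen inertias, and the topology alternates between the ring and the complete graph.
\item[(b)] All units have the same, arbitrarily prescribed inertia. One link is active at a time, and the topology is jointly connected.
\end{enumerate}
\end{proposition}

\begin{remark}\label{rem:gap}
The analysis in \cite{SDF17} eliminates one controller coordinate by means of the conservation of $\one^\top(\Gamma^{-1}q-A^{-1}\theta)$, and its robust stability proposition concerns the reduced system. This quantity has derivative $-\sum_if_i$, which vanishes for reciprocal delays but not in general. Part (a) shows that the difference matters. The LMIs of \cite{SDF17} involve neither the inertias nor the lines, and they are feasible for the two graphs in (a) when $h$ is small. (In the notation of that paper, take $S_{12}=0$, $S=I$ and $R$ a large multiple of $I$.) For non-reciprocal delays, they therefore do not imply stability of \eqref{eq:swing}, \eqref{eq:dai}.
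\end{remark}

By part (b), adding the inertia to the unit data does not help, so a valid condition must refer to the network. Ours uses a gain of the linearized delay-free system
\begin{equation}\label{eq:lin}
\dot\psi=\Pi\omega+u_1,\qquad M\dot\omega=-D\omega-H\psi-A^{-1}q,\qquad \dot q=KA\omega-\Gamma\mc L(t)q+u_2,
\end{equation}
where $\psi,u_1\in\one^\perp$. Let $\beta$ be the least constant such that $\int_0^t|\dot q|_1\le\beta\int_0^t|u_2|_1$ for all $t$, all inputs $u_2$ and all admissible weights, when $u_1=0$ and the initial state is zero. The following result is proved in Appendix~\ref{app:pos}.

\begin{proposition}[\textbf{Robust stability without reciprocity}]\label{prop:pos}
The gain $\beta$ is finite. If
\begin{equation}\label{eq:sg}
2\beta\,d\,h\max_i\gamma_i<1,
\end{equation}
then \eqref{eq:err} is robustly stable for the class of all patterns.
\end{proposition}

\begin{corollary}[\textbf{Performance-robustness trade-off}]\label{cor:trade}
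Fix the network, $A$, the degree bounds, a positive definite diagonal matrix $\mc K$ and $\bar\kappa>0$. There is $c>0$ such that \eqref{eq:err} with $K=\kappa\mc K$ is robustly stable for the class of all patterns whenever $0<\kappa\le\bar\kappa$ and $\kappa h<c$.
\end{corollary}

\begin{proof}
It suffices to bound $\beta=\beta(\kappa)$ on $(0,\bar\kappa]$. Let $\|\cdot\|$ be the $L^1$ norm on a finite interval $[0,t]$.

A solution of \eqref{eq:lin} with gain $\kappa'$ and input $u_2$ is also a solution with gain $\kappa$ and input $u_2+(1-\kappa/\kappa')(\dot q-u_2)$. Hence $\beta(\kappa')\le2\beta(\kappa)+1$ if $|1-\kappa/\kappa'|\le1/(2\beta(\kappa))$. So $\beta$ is bounded on compact subsets of $\real_{>0}$, and it remains to consider small $\kappa$.

Let $a=A^{-1}\one$ and $\Sigma=\one^\top D\one$. The $(\psi,\omega)$-subsystem is exponentially stable and independent of $\kappa$. For constant $q$, its steady state is linear in $q$ and has $\omega=-\one a^\top q/\Sigma$. The deviation from this steady state is driven by $\dot q$. Thus $\omega=-\one a^\top q/\Sigma+\omega_r$ with $\|\omega_r\|\le C\|\dot q\|$, and
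\[
\dot q=-\kappa\mc KA^2\big(aa^\top/\Sigma+\mc L(t)\big)q+\kappa\mc KA\omega_r+u_2 .
\]
Apply Lemma~\ref{lem:len} of Appendix~\ref{app:lem} in the time $\kappa t$, with the inner product given by $(\mc KA^2)^{-1}$ and with $J=-\mc KA^2aa^\top/\Sigma$. The $L^1$ gain from the input to $\dot q$ is unchanged by rescaling time. Therefore $\|\dot q\|\le\beta_0(\kappa C\|\dot q\|+\|u_2\|)$, where $\beta_0$ and $C$ are independent of $\kappa$. This gives $\beta(\kappa)\le2\beta_0$ for small $\kappa$.
\end{proof}

\begin{remark}
If the topologies are confined to a given finite set, Proposition~\ref{prop:pos} holds, by the same proof, with $\beta$ computed over that set. Let $\mc A_\ell$ be the corresponding system matrices of \eqref{eq:lin}. Suppose that $\mc A_\ell^\top Q+Q\mc A_\ell\le-2\lambda Q$ for all $\ell$, with $Q>0$ and $\lambda>0$. For connected graphs, the strict Lyapunov function of \cite{SDF17} supplies such a $Q$. Variation of constants gives the computable bound $\beta\le1+c_1c_2/\lambda$. Here $c_1$ is the largest $Q$-norm of the vectors $(0,0,e_i)$, and $c_2$ is the largest $\ell^1$ norm of the $q$-component of $\mc A_\ell x$ over all $\ell$ and all $x$ with $x^\top Qx=1$.
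\end{remark}

\section{Numerical Example}\label{sec:ex}

We evaluate \eqref{eq:gain} for the two-area, four-machine example of \cite{SDF17}. There $A=\diag(700,700,719,700)/900$, $K=0.05\kappa A^{-1}$, $h_i=2$\,s and $d_i=2$. Converting the damping constants to the system base gives $D_i=A_i/(0.05\cdot2\pi\cdot60)$. The bound \eqref{eq:gain} then admits every $\kappa\le1.488$.

The LMIs of \cite{SDF17} were reported to admit $\kappa=1.544$ for four specified connected graphs. The closed-form value is less than $4\%$ smaller. For reciprocal delays it covers all graphs of degree at most two, connected or not, and it remains valid when further units of the same types are added. A test tailored to a few graphs can admit a larger gain without contradicting Proposition~\ref{prop:sharp}.

\section{Conclusions}

For reciprocal delays, \eqref{eq:crit} is the exact plug-and-play condition for DAI control, and the only connectivity needed is that of the persistent graph. For non-reciprocal delays no plug-and-play condition exists, although each network retains a positive margin under arbitrary switching. Using common time stamps at the two ends of a link is therefore a structural requirement for local tuning of this protocol.

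We have not determined the exact margin of an individual network. In particular, the constant in Corollary~\ref{cor:trade} is not claimed to be sharp. Lossy lines, voltage dynamics and one-way link failures also remain to be studied.

\begin{thebibliography}{99}\small
\bibitem{SDF17} J. Schiffer, F. D\"orfler, E. Fridman, Robustness of distributed averaging control in power systems: Time delays \& dynamic communication topology, Automatica 80 (2017) 261--271.
\bibitem{SDB13} J. W. Simpson-Porco, F. D\"orfler, F. Bullo, Synchronization and power sharing for droop-controlled inverters in islanded microgrids, Automatica 49 (2013).
\bibitem{ZMD15} C. Zhao, E. Mallada, F. D\"orfler, Distributed frequency control for stability and economic dispatch in power networks, American Control Conference, 2015.
\bibitem{ASF18} S. Alghamdi, J. Schiffer, E. Fridman, Conditions for delay-robust consensus-based frequency control in power systems with second-order turbine-governor dynamics, IEEE Conference on Decision and Control, 2018, 786--793.
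\bibitem{ASF21} S. Alghamdi, J. Schiffer, E. Fridman, Synthesizing sparse and delay-robust distributed secondary frequency controllers for microgrids, IEEE Trans. Control Syst. Technol. 29 (2021).
\bibitem{WDM18} E. Weitenberg, C. De Persis, N. Monshizadeh, Exponential convergence under distributed averaging integral frequency control, Automatica 98 (2018).
\bibitem{SP20} J. W. Simpson-Porco, On stability of distributed-averaging proportional-integral frequency control in power systems, arXiv:2003.04461.
\bibitem{KSD21} F. Koerts, A. van der Schaft, C. De Persis, Secondary frequency control in power systems with arbitrary communication delays, SIAM J. Control Optim. 59 (2021).
\bibitem{LWL22} M. Li, J. Watson, I. Lestas, Distributed optimal secondary frequency control in power networks with delay independent stability, arXiv:2208.09687.
\bibitem{RKAK} M. A. Rustam, M. Y. A. Khan, T. Abbas, B. Khan, Distributed secondary frequency control scheme with A-symmetric time varying communication delays and switching topology.
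\bibitem{OM04} R. Olfati-Saber, R. M. Murray, Consensus problems in networks of agents with switching topology and time-delays, IEEE Trans. Autom. Control 49 (2004).
\bibitem{BF08} P.-A. Bliman, G. Ferrari-Trecate, Average consensus problems in networks of agents with delayed communications, Automatica 44 (2008).
\bibitem{LJ11} P. Lin, Y. Jia, Multi-agent consensus with diverse time-delays and jointly-connected topologies, Automatica 47 (2011).
\bibitem{HT13} J. M. Hendrickx, J. N. Tsitsiklis, Convergence of type-symmetric and cut-balanced consensus seeking systems, IEEE Trans. Autom. Control 58 (2013).
\bibitem{PC23} A. V. Proskurnikov, G. C. Calafiore, Delay robustness of consensus algorithms: Continuous-time theory, IEEE Trans. Autom. Control 68 (2023) 5301--5316.
\bibitem{GT19} C. S. G\"unt\"urk, N. T. Thao, Unrestricted iterations of relaxed projections in Hilbert space: Regularity, absolute convergence, and statistics of displacements, arXiv:1901.07516.
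\bibitem{Fr14} E. Fridman, Introduction to Time-Delay Systems, Birkh\"auser, 2014.
\bibitem{HP05} D. Hinrichsen, A. J. Pritchard, Mathematical Systems Theory I, Springer, 2005.
\bibitem{He81} D. Henry, Geometric Theory of Semilinear Parabolic Equations, Springer, 1981.
\bibitem{Ka76} T. Kato, Perturbation Theory for Linear Operators, 2nd ed., Springer, 1976.
\end{thebibliography}

\appendix

\section{Two Auxiliary Lemmas}\label{app:lem}

For a solution of \eqref{eq:err}, put $E=|\omega|+\sum_{i,k}w_{ik}|y_{ik}|$.

\begin{lemma}[\textbf{Observability}]\label{lem:obs}
Consider a $(T,\eta)$-jointly connected pattern and a solution with $|\Pi\theta|\le r_0$ throughout. Then $\|x_t\|\le C\int_{t-h}^{t+T}E$ for all $t\ge h$, where $C$ also depends on $T$ and $\eta$.
\end{lemma}

\begin{proof}
Call the integral $\mc I$. Since $|\dot\theta|+|\dot q|\le CE$, the quantities $\theta$, $q$ and $\varphi$ vary by $O(\mc I)$ on $[t-h,t+T]$. If $\int_t^{t+T}w_{ik}\ge\eta$, then $|y_{ik}(s)|\le\mc I/\eta$ for some $s\in[t,t+T]$, so $z_{ik}(t)=O(\mc I)$. These links form a connected graph, hence $\Pi q(t)=O(\mc I)$.

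For $s\in[t,t+T]$, the swing equation gives $M\omega(s)=M\omega(t)-(s-t)\varphi(t)+O(\mc I)$. So the affine function $s\mapsto M\omega(t)-(s-t)\varphi(t)$ has $L^1$ norm $O(\mc I)$ on this interval, and both of its coefficients are $O(\mc I)$. Now use \eqref{eq:alg}.
\end{proof}

The second lemma is a continuous-time counterpart, with an additional drift, of the theorem of G\"unt\"urk and Thao \cite{GT19} that unrestricted products of projections have trajectories of finite length. As in their proof, we use induction on the number of subspaces.

\begin{lemma}[\textbf{Finite length}]\label{lem:len}
Let $J$ be a linear map of a finite-dimensional Euclidean space $X$. Suppose that $\langle x,Jx\rangle\le0$ for all $x$ and that $J$ has no nonzero purely imaginary eigenvalue. Fix $b_1,\dots,b_N\in X$ and $\bar w>0$. There is $C$ such that, for all measurable $w_j:\real_{\ge0}\to[0,\bar w]$ and all locally integrable $u$, every solution of
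\[
\dot x=Jx-\sum_jw_j(t)\langle b_j,x\rangle b_j+u
\]
satisfies
\[
\ell(t):=\int_0^t\Big(|Jx|+\sum_jw_j|\langle b_j,x\rangle|\Big)\le C\Big(|Jx(0)|+\sum_j|\langle b_j,x(0)\rangle|+\int_0^t|u|\Big).
\]
\end{lemma}

\begin{proof}
We may assume $|b_j|\le1$. Dissipativity gives $\ker J=\ker J^\top$, so $(\ker J)^\perp$ is invariant under $J$, and $J$ is Hurwitz there. Let $Z=\ker J\cap\{b_1,\dots,b_N\}^\perp$. For $u=0$, the points of $Z$ are rest points that contribute nothing to $\ell$, and $Z^\perp$ is invariant. On $Z^\perp$ we have $\max\{|Jx|,\max_j|\langle b_j,x\rangle|\}\ge\sigma|x|$ for some $\sigma>0$. By variation of constants, it therefore suffices to prove $\ell(\infty)\le C|x(0)|$ for $u=0$ and $x(0)\in Z^\perp$.

This is clear for $N=0$. Let $N\ge1$, and let $C_0\ge1$ be a valid constant for all proper subfamilies of the $b_j$. Note that $\frac{d}{dt}|x|^2\le-2\sum_jw_j\langle b_j,x\rangle^2$. We claim that there are $\epsilon\in(0,1)$ and $C_1$ such that
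\[
|x(0)|=1,\quad|x(T)|^2\ge1-\epsilon\quad\Longrightarrow\quad\ell(T)\le C_1 .
\]
The lemma follows from the claim by cutting the time axis whenever $|x|^2$ has dropped by the factor $1-\epsilon$ and summing a geometric series.

Put $R=8C_0(N+1)$ and $\delta_0=\sigma R^{-N}$. One of the $N+1$ numbers $|Jx(0)|$, $|\langle b_j,x(0)\rangle|$ is at least $\sigma$. So one of the intervals $(\sigma R^{-m-1},\sigma R^{-m})$, $0\le m\le N$, contains none of them. Thus there is $\delta\in[\delta_0,\sigma]$ such that each number is either \emph{small} (at most $\delta/R$) or \emph{large} (at least $\delta$), and at least one is large.

Suppose that $|Jx(0)|$ is large. If $|e^Jx|=|x|$, then $|e^{Jt}x|$ is constant on $[0,1]$, hence for all $t\ge0$ by analyticity, and so $x\in\ker J$. By compactness, $|e^Jx(0)|\le1-c$ with $c>0$ depending only on $J$ and $\delta_0$. If $T\ge1$, variation of constants and the Cauchy--Schwarz inequality give $|x(1)|\le1-c+\sqrt{N\bar w\epsilon}$. This is impossible for small $\epsilon$. Hence $T<1$ and $\ell(T)\le\|J\|+N\bar w$.

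Suppose that $|Jx(0)|$ is small. Then the small indices $j$ form a proper subfamily. As long as $t\le T$ and $\ell(t)\le\delta/2$, we have $|x(t)-x(0)|\le\delta/2$. Every large index then has $|\langle b_j,x\rangle|\ge\delta/2$, so these indices contribute at most $\epsilon/\delta$ to $\ell(t)$. Treating their terms as an input, the induction hypothesis gives
\[
\ell(t)\le C_0\big((N+1)\delta/R+\epsilon/\delta\big)+\epsilon/\delta\le3\delta/8,
\]
provided $\epsilon\le\delta_0^2/(8C_0)$. By continuity, $\ell(T)\le\delta/2\le\sigma/2$.
\end{proof}

\section{Proof of Proposition~\ref{prop:main}}\label{app:main}

\emph{Step 1: a Lyapunov--Krasovskii functional.} We combine the incremental energy used in \cite{SDF17} with a standard integral term \cite{Fr14}, attached here to the nodes instead of the channels. Set
\[
\mu_i=\frac{K_ih_i}{2D_i},\qquad c_i=\frac1{\gamma_i(1+\mu_i)},\qquad \xi_i=\gamma_ih_i\Big(1+\frac{\mu_i}2\Big),
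\]
so that \eqref{eq:crit} reads $2d_i\xi_i\le1$. For $t\ge h$ define
\[
V=W(\theta)+\tfrac12\omega^\top M\omega+\tfrac12q^\top\Gamma^{-1}q,\qquad
\mc V=V+\sum_i\frac{c_i}2\int_{t-h_i}^t(s-t+h_i)\,\dot q_i(s)^2\,ds .
\]
Let $Y=\sum_{\{i,k\}}w_{ik}y_{ik}^2$ and $F_i=\sum_kw_{ik}|y_{ik}|$. Reciprocity gives $y_{ki}=-y_{ik}$, and hence
\[
\dot V=-\omega^\top D\omega-\sum_{\{i,k\}}w_{ik}y_{ik}z_{ik}.
\]
Since $|z_{ik}-y_{ik}|\le\int_{t-h_i}^t|\dot q_i|+\int_{t-h_k}^t|\dot q_k|$, it follows that
\[
\dot V\le-\omega^\top D\omega-Y+\sum_iF_i(t)\int_{t-h_i}^t|\dot q_i(s)|\,ds .
\]
Using $F_i|\dot q_i|\le F_i^2/(2c_i)+c_i\dot q_i^2/2$ under the integral, we obtain
\[
\dot{\mc V}\le-Y+\sum_i\Big(-D_i\omega_i^2+\frac{h_i}{2c_i}F_i^2+\frac{c_ih_i}2\dot q_i^2\Big).
\]
Put $u_i=K_iA_i\omega_i/\mu_i+\gamma_if_i$. Expanding the squares shows that
\[
\dot q_i^2=(1+\mu_i)\big(K_i^2A_i^2\omega_i^2/\mu_i+\gamma_i^2f_i^2\big)-\mu_iu_i^2 .
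\]
On substitution the terms in $\omega_i^2$ cancel, and we find $\dot{\mc V}\le-\Delta$, where
\begin{equation}\label{eq:Delta}
\Delta=\Big(Y-\sum_i\xi_iF_i^2\Big)+\sum_i\frac{\gamma_ih_i}2\big(F_i^2-f_i^2\big)+\sum_i\frac{c_ih_i\mu_i}2u_i^2 .
\end{equation}
By the Cauchy--Schwarz inequality, $F_i^2\le d_i\sum_kw_{ik}y_{ik}^2$. Therefore
\[
\sum_i\xi_iF_i^2\le\sum_{\{i,k\}}(d_i\xi_i+d_k\xi_k)w_{ik}y_{ik}^2\le Y,
\]
and all three terms of \eqref{eq:Delta} are nonnegative. So $\mc V$ is nonincreasing.

By \eqref{eq:gron}, $\mc V(h)\le C\|x_0\|^2$, while $\mc V\ge c|x|^2$ as long as $|\Pi\theta|\le r_0$. A continuity argument proves property (i). From now on $r$ is so small that $|\Pi\theta|$ stays below any threshold we need.

\medskip\noindent\emph{Step 2: strict dissipation.} This step accommodates equality in \eqref{eq:crit}. Write
\[
Y=\Big(Y-\sum_i\xi_iF_i^2\Big)+\sum_i\xi_i(F_i^2-f_i^2)+\sum_i\xi_if_i^2
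\]
and use $f_i^2\le C(u_i^2+\omega_i^2)$. This gives $Y\le C(\Delta+|\omega|^2)$, and \eqref{eq:Delta} also gives $|u|^2\le C\Delta$.

Next, $\dot q_i=K_iA_i(1+1/\mu_i)\omega_i-u_i$. With $\Lambda=\diag(K_i(1+1/\mu_i))$, we therefore have
\[
M\dot\omega=-D\omega-\varphi,\qquad\dot\varphi=\big(\nabla^2W(\theta)+\Lambda\big)\omega-A^{-1}u .
\]
With $\nabla^2W(\theta)$ replaced by $H$ and $u=0$, this is a damped oscillator with positive definite stiffness $H+\Lambda$, hence exponentially stable. So there is a positive definite quadratic form $V_1(\omega,\varphi)$ with $\dot V_1\le-|\omega|^2+C|u|^2$ whenever $|\Pi\theta|$ is small. For small $\epsilon>0$, the functional $\mc V_\epsilon=\mc V+\epsilon V_1$ satisfies
\begin{equation}\label{eq:diss}
\dot{\mc V}_\epsilon\le-\tfrac12\Delta-\epsilon|\omega|^2\le-c\big(|\omega|^2+Y\big).
\end{equation}

\medskip\noindent\emph{Step 3: convergence.} By \eqref{eq:diss}, the functions $|\omega|^2$, $Y$ and $|\dot q|^2$ are integrable. Since $\dot\omega$ is bounded, $\omega\to0$. The increments of $\theta$ and $q$ over intervals of fixed length tend to zero. Consequently $y_{ik}-z_{ik}\to0$ and $\mc V-V\to0$, so $V$ converges. Integrating the swing equation over $[t,t+1]$ shows that $\varphi\to0$.

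Reciprocity makes $\one^\top(\Gamma^{-1}q-A^{-1}\theta)$ constant, so $\theta$ is bounded. Choose $t_m\to\infty$ such that $(\theta,q)(t_m)\to(\bar\theta,\bar q)$. Then $\nabla W(\bar\theta)=-A^{-1}\bar q$. We recenter the energy at this point:
\[
\bar V=W(\theta)-W(\bar\theta)-\nabla W(\bar\theta)^\top(\theta-\bar\theta)+\tfrac12\omega^\top M\omega+\tfrac12(q-\bar q)^\top\Gamma^{-1}(q-\bar q).
\]
Then $\bar V\ge c(|\Pi(\theta-\bar\theta)|^2+|q-\bar q|^2)$ and $\bar V(t_m)\to0$. Up to a constant, $\bar V-V$ equals $-\bar q^\top(\Gamma^{-1}q-A^{-1}\theta)$. With $\bar z_{ik}=\bar q_i-\bar q_k$, this gives
\[
\frac d{dt}(\bar V-V)=\sum_{\{i,k\}}w_{ik}\bar z_{ik}y_{ik}.
\]
There is $\delta>0$ such that, for large $t$, the inequality $\bar V(t)\le\delta$ implies $|y_{ik}(t)|\ge|\bar z_{ik}|/2$ for all $i,k$. At such times the derivative above is at most $2Y$. So for large $m$, from $t_m$ until $\bar V$ first reaches $\delta$,
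\[
\bar V(t)\le\bar V(t_m)+\sup_{s\ge t_m}|V(s)-V(t_m)|+2\int_{t_m}^\infty Y .
\]
The right-hand side tends to zero as $m\to\infty$. Hence, for large $m$, the level $\delta$ is never reached after $t_m$, and $\bar V\to0$. Thus $q\to\bar q$ and $\Pi\theta\to\Pi\bar\theta$, and the conservation law gives $\theta\to\bar\theta$.

On a persistent link, $\int w_{ik}y_{ik}^2<\infty$ and $y_{ik}\to\bar z_{ik}$ force $\bar z_{ik}=0$. If the persistent graph is connected, then $\Pi\bar q=0$, and \eqref{eq:alg} gives $\bar q=0$ and $\Pi\bar\theta=0$. This proves (ii).

\medskip\noindent\emph{Step 4: exponential decay.} We have $E^2+|\dot q|^2\le C(|\omega|^2+Y)$. For $t\ge2h$, Lemma~\ref{lem:obs} and \eqref{eq:diss} therefore yield
\[
\mc V_\epsilon(t+T)\le\mc V_\epsilon(t)\le C\int_{t-h}^{t+T}\big(|\omega|^2+Y\big)\le C\big(\mc V_\epsilon(t-h)-\mc V_\epsilon(t+T)\big).
\]
So $\mc V_\epsilon$ contracts by a fixed factor in every time $T+h$, which proves (iii). \qed

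\section{Proof of Proposition~\ref{prop:sharp}}\label{app:sharp}

Here and in Appendix~\ref{app:neg} we take $P^{\rm net}=0$, so that $p^*=0$ and we may take $\theta_0^*=0$. All units share the scalars $D,K,A$, and $\gamma=KA^2$. The linearized closed loop is
\begin{equation}\label{eq:hom}
\dot\theta=\omega,\qquad M\dot\omega=-D\omega-H\theta-p,\qquad\dot p_i=K\omega_i-\gamma\sum_kw_{ik}\,(p_i-p_k)(t-\tau_{ik}),
\end{equation}
where $H$ is the Laplacian with weights $b_{ik}$.

We use the following result \cite[Theorem 5.1.5]{He81}. If a map of a Banach space has the form $Lx+O(\|x\|^2)$, where $L$ is bounded and has spectral radius greater than one, then its fixed point $0$ is unstable. Applied to the period map, it reduces our task to finding a periodic pattern for which \eqref{eq:hom} has a multiplier of modulus greater than one. Such a multiplier survives the passage from $\theta$ to $\Pi\theta$, because the shifts along $\one$ have multiplier one.

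Realizing a complex gain by a rotating perturbation is a classical device in robust stability \cite{HP05}. We produce the rotation by switching among graphs.

\medskip\noindent\emph{Step 1: the network.} Let $d\ge2$ be an integer. For other values of $d$, use the graphs of degree two below with weights $d/2$. Take the node set $\mathbb Z_n$ with $n\ge2d+2$ even, and let $b_{ik}=b/n$, so that $H=b\Pi$. For odd $m$, let $\mc G_m$ join $i$ and $k$ if $i+k\in\{m,m+2,\dots,m+2d-2\}$ modulo $n$. This graph is $d$-regular. It is connected, because $m-i$ has the opposite parity to $i$ and is adjacent to both $i$ and $i+2$.

Let $\zeta=e^{2\pi\jj/n}$. The vectors $(\re(X\zeta^i))_i$ with $X\in\mathbb C$ form an invariant subspace of $H$ and of each Laplacian. On it, $H$ acts as multiplication by $b$, and the Laplacian of $\mc G_m$ acts by
\[
X\mapsto d(X-\sigma_m\bar X),\qquad\sigma_m=\frac1d\sum_{l=0}^{d-1}\zeta^{-m-2l}.
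\]
Every point of the unit circle is within $O(d/n)$ of some $\sigma_m$. Given $\nu>0$ and $\chi\in\real$, we can thus choose piecewise constant, $2\pi/\nu$-periodic signals $m(t)$ such that $\sigma_{m(t)}\to e^{\jj(2\nu t+\chi)}$ uniformly as $n\to\infty$. Put $\lambda=2dA^2$ and set all delays to $h$. The restriction of \eqref{eq:hom} to the subspace then tends to the real-linear system
\begin{equation}\label{eq:rot}
\begin{gathered}
\dot{\hat\theta}=\hat\omega,\qquad M\dot{\hat\omega}=-D\hat\omega-b\hat\theta-\hat p,\\
\dot{\hat p}=K\hat\omega-\frac{K\lambda}2\Big(\hat p(t-h)-e^{\jj(2\nu t+\chi)}\,\overline{\hat p(t-h)}\Big).
\end{gathered}
\end{equation}
If $2\pi/\nu\ge h$, the period operators are compact, and they converge in norm by Gronwall's inequality. Nonzero eigenvalues of a compact operator persist under small perturbations. So it suffices to find a solution of \eqref{eq:rot} proportional to $e^{st}$, with $s=\mu+\jj\nu$, $\mu>0$ and $\nu$ small.

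\medskip\noindent\emph{Step 2: the characteristic equation.} Put $G(s)=s/(Ms^2+Ds+b)$ and $Z(s)=s/K+G(s)$. Such a solution exists if
\[
Z(s)+\tfrac\lambda2e^{-sh}=\tfrac\lambda2e^{\jj\chi}e^{-\bar sh}.
\]
This can be arranged by the choice of $\chi$ exactly when both sides have equal modulus, that is, when
\[
g(s):=|Z(s)|^2+\lambda\re\big(\overline{Z(s)}e^{-sh}\big)=0 .
\]
Since $g(\mu+\jj\nu)\to\infty$ as $\mu\to\infty$, it is enough to achieve $g(\jj\nu)<0$.

Suppose first that $\lambda Kh>1$, and let $M$ be arbitrary. As $b\to\infty$, $g(\jj\nu)$ tends to $\nu^2/K^2-\lambda\nu\sin(\nu h)/K$, which is negative for small $\nu$.

Suppose now that $\lambda Kh\le1$. Set
\[
c=\frac{1/K-\lambda h/2}{1+\lambda D}>0,\qquad b=1,\qquad M=\frac{1+1/c}{\nu^2}.
\]
Then $G(\jj\nu)=1/(D+\jj/(c\nu))=-\jj c\nu+Dc^2\nu^2+O(\nu^3)$, and so
\begin{align*}
\frac{g(\jj\nu)}{\nu^2}&=\Big(\frac1K-c\Big)^2-\lambda h\Big(\frac1K-c\Big)+\lambda Dc^2+O(\nu)\\
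&=\frac{\lambda D}{K^2(1+\lambda D)}\Big[1-\lambda Kh\Big(1+\frac{Kh}{4D}\Big)\Big]+O(\nu).
\end{align*}
The bracket is negative because \eqref{eq:crit} fails. Hence $g(\jj\nu)<0$ for small $\nu$. \qed

\section{Proof of Proposition~\ref{prop:neg}}\label{app:neg}

In both constructions the delays arise from holding a sample taken within the current period. The period map of \eqref{eq:hom} is therefore a matrix.

\subsection*{Part (a)}

Let the ring $\{1,2\},\{2,4\},\{4,3\},\{3,1\}$ carry electrical lines with $b_{ik}=K/2$ and permanent, undelayed communication links. Fix a small period $T\le2h$. The chords $\{1,4\}$ and $\{2,3\}$ are active during the first half of each period. On them, units 1 and 2 use the sample from the start of the period, while units 3 and 4 use current values.

Give units 1, 2 the inertia $m_1/\nu^2$ and units 3, 4 the inertia $m_2/\nu^2$. The states that agree within each of these two pairs form an invariant subspace. On it, index the variables by the pairs, and put $\omega=\nu v$ and $z=p_1-p_2$. Let $a(t)$ be the indicator function of $[0,T/2)$. On $[0,T]$ we have
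\begin{align*}
\dot\theta&=\nu v,\qquad \diag(m_1,m_2)\,\dot v=-\nu(H\theta+p)-\nu^2Dv,\qquad H=\tfrac K2\big[\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\big],\\
\dot z&=\nu K(v_1-v_2)-2\gamma z-\gamma a(t)\big(z+z(0)\big),\\
\dot p_1+\dot p_2&=\nu K(v_1+v_2)+\gamma a(t)\big(z-z(0)\big).
\end{align*}
The period matrix $\Phi(\nu)$ is analytic in $\nu$. The matrix $\Phi(0)$ fixes the five-dimensional space $\{z=0\}$, and its remaining eigenvalue is $1-3\gamma T+O(T^2)\ne1$. So the eigenvalue $1$ is semisimple. By first-order perturbation theory \cite[Chapter II, \S2.3]{Ka76}, it splits into eigenvalues $1+\nu T\sigma+o(\nu)$. Here $\sigma$ runs over the eigenvalues of $\mc E\Phi'(0)/T$ on $\{z=0\}$, and $\mc E$ is the spectral projection of $\Phi(0)$ onto this space.

To compute this map, take the first variation in $\nu$ of the solution through $(\theta,v,p=\alpha\one)$, with its initial value chosen so that its $z$-component is periodic. Its increment over one period then lies in $\{z=0\}$, and so equals $\mc E\Phi'(0)(\theta,v,\alpha\one)$. The $z$-component is $K(v_1-v_2)\hat z$, where
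\[
\dot{\hat z}=1-2\gamma\hat z-\gamma a(t)\big(\hat z+\hat z(0)\big),\qquad\hat z(T)=\hat z(0).
\]
As $T\to0$ we have $\hat z=1/(3\gamma)+O(T)$, and $\dot{\hat z}=-1/3+O(T)$ on $[0,T/2)$. Hence
\[
\epsilon:=\frac{K\gamma}{2T}\int_0^{T/2}\big(\hat z(t)-\hat z(0)\big)\,dt=-\frac{K\gamma T}{48}+O(T^2).
\]
Fix $T$ so small that $0<|\epsilon|<K$, and put $l=(K/2+\epsilon,\,K/2-\epsilon)^\top$. The numbers $\sigma$ are the eigenvalues of the system
\[
\theta'=v,\qquad\diag(m_1,m_2)\,v'=-H\theta-\alpha\one,\qquad\alpha'=l^\top v .
\]
On its invariant subspace $\alpha=l^\top\theta$, the choice $m_1=K+\epsilon$, $m_2=K-\epsilon$ gives
\[
\theta''=-\begin{bmatrix}1&-\epsilon/(K+\epsilon)\\ \epsilon/(K-\epsilon)&1\end{bmatrix}\theta .
\]
Thus $\sigma^2=-1\pm\jj\epsilon/\sqrt{K^2-\epsilon^2}$ is not real, and one root has $\re\sigma>0$. For small $\nu>0$, the matrix $\Phi(\nu)$ has an eigenvalue of modulus greater than one.

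\subsection*{Part (b)}

\emph{Step 1: one exchange.} A \emph{rest state} has $\omega=0$ and $H\theta=-p$. Up to a shift of $\theta$, it is determined by $p\in\one^\perp$. An \emph{exchange} $(i,k)$ activates only the link $\{i,k\}$, for a long time $T$. During the first $\delta\le h$ time units, unit $k$ holds the initial sample. All other delays are zero.

After time $\delta$ the system is time-invariant, and by LaSalle's principle for the quadratic energy it converges to a rest state with $p_i=p_k$. So as $T\to\infty$, the transition matrix of an exchange converges to a matrix whose range consists of rest states. We compute this limit on rest states.

Let $z=p_i-p_k$, and let $\varsigma$ be the total change of $p-K\theta$. It is supported on $\{i,k\}$, and
\[
\varsigma_i+\varsigma_k=\gamma\int_0^\delta\big(z(0)-z(t)\big)\,dt .
\]
The deviation from the initial rest state is proportional to $z(0)$. Estimating its energy gives $|\omega(t)|+|p(t)-p(0)|\le Ct|z(0)|$ for $t\le\min\{\delta,1\}$, with $C$ independent of $n$ and $H$. Hence $z(t)=z(0)(1-2\gamma t+O(t^2))$ and $\varsigma_i+\varsigma_k=(\gamma^2\delta^2+O(\delta^3))z(0)$, uniformly in $n$ and $H$. By the intermediate value theorem, there is $\epsilon\in(0,1)$, depending only on the unit data and $h$, such that on every link of every network some $\delta\le h$ gives $\varsigma_i+\varsigma_k=\epsilon z(0)$. We call this exchange \emph{biased}, and the one with $\delta=0$ \emph{unbiased}.

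Since $H\theta=-p$ at both ends, the final rest state is
\[
p^+=p+\mc P\varsigma,\qquad\mc P=H(H+KI)^{-1}.
\]
The vector $\varsigma$ is determined by the value of $\varsigma_i+\varsigma_k$ and the condition $p_i^+=p_k^+$. The map $p\mapsto p^+$ depends continuously on $\mc P$ wherever $(e_i-e_k)^\top\mc P(e_i-e_k)>0$.

\medskip\noindent\emph{Step 2: two areas.} Take two areas with $m$ units each. Let the lines inside the areas become arbitrarily strong and those between them arbitrarily weak. Then $\mc P$ tends to the projection $\mc P_0$ that subtracts from each entry the mean of its area. On the range of $\mc P_0$, the exchanges for $\mc P=\mc P_0$ act as follows.

An unbiased exchange between the areas replaces $p_i$ and $p_k$ by their mean, and changes the other entries by $O(|p_i-p_k|/m)$. A biased exchange within an area replaces $p_i$ and $p_k$ by $\frac{1+\epsilon}2p_i+\frac{1-\epsilon}2p_k$, and then subtracts the area mean.

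Put $\rho=(1-\epsilon)/(1+\epsilon)$, and sweep repeatedly along a path $i_1,\dots,i_l$ in one area with the biased exchanges $(i_j,i_{j+1})$. The subtraction of the mean may be postponed to the end. The sweep is then a primitive stochastic matrix that preserves $\sum_j\rho^jp_{i_j}$. In the limit, all entries on the path are replaced by a weighted average in which $i_1$ has the weight
\[
a_l=\frac{1-\rho}{1-\rho^l}\ge1-\rho,
\]
and the area mean is subtracted. We call this limit a \emph{broadcast} from $i_1$.

\medskip\noindent\emph{Step 3: amplification.} Fix an integer $N>2/(1-\rho)^2$. Let $1$ and $1'$ be units in the first and second area, and start from $p=\mc P_0e_1$. Below, $o(1)$ refers to $m\to\infty$.
\begin{enumerate}
\item Broadcast from unit $1$ along a path of $N$ units. Each of them gets the value $a_N+o(1)$.
\item For each of these $N$ units in turn, do the following. Perform an unbiased exchange with a unit $j\ne1'$ of the second area, which gives $p_j=a_N/2+o(1)$. Then broadcast from $j$ to all units of the second area except $1'$. After subtraction of the mean, these units are again at $o(1)$, and $p_{1'}$ has decreased by $(1-\rho)a_N/2+o(1)$.
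\item Broadcast over the whole first area, which sets it to zero.
\end{enumerate}
At the end, the entries of the second area other than $p_{1'}$ are equal. So the result is exactly $\chi\mc P_0e_{1'}$, with $\chi=-N(1-\rho)a_N/2+o(1)$. Fix $m$ so large that $|\chi|>1$. Repeating the procedure with the areas interchanged gives a map with the eigenvalue $\chi^2>1$.

The spectral radius of a matrix is continuous. It therefore remains greater than one when we successively replace the broadcasts by sufficiently many sweeps, $\mc P_0$ by a nearby $\mc P$, and the limit exchanges by exchanges of large finite duration. The resulting periodic topology has one active link at a time and is jointly connected. \qed

\section{Proof of Proposition~\ref{prop:pos}}\label{app:pos}

Equip the state space of \eqref{eq:lin} with the inner product whose quadratic form is $\psi^\top H\psi+\omega^\top M\omega+q^\top\Gamma^{-1}q$. Let $J$ be the system matrix for $\mc L=0$. Then $\langle x,Jx\rangle=-\omega^\top D\omega$. An eigenvector of $J$ for a nonzero imaginary eigenvalue would have $\omega=0$, hence $\psi=q=0$, so there is none. The term of the link $\{i,k\}$ is $-w_{ik}\langle b,x\rangle b$, where $b=(0,0,\Gamma(e_i-e_k))$ and $\langle b,x\rangle=z_{ik}$. Moreover, $|\omega|\le C|Jx|$.

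Thus Lemma~\ref{lem:len} applies and shows that $\beta<\infty$. Let $\|\cdot\|$ be the $L^1$ norm on $[h,t]$, with the $\ell^1$ norm on vectors. Lemma~\ref{lem:len} and superposition give, for the solutions of \eqref{eq:lin},
\begin{align}
\|\dot q\|&\le\beta\|u_2\|+C\big(|x(h)|+\|u_1\|\big),\label{eq:b1}\\
\|\omega\|+\sum_{i,k}\|w_{ik}z_{ik}\|&\le C\big(|x(h)|+\|u_1\|+\|u_2\|\big).\label{eq:b2}
\end{align}

Now consider a solution of \eqref{eq:err}, and put $\psi=H^+\nabla W(\theta)$, where $H^+$ is the pseudoinverse. Then $(\psi,\omega,q)$ solves \eqref{eq:lin} with
\[
u_1=H^+\big(\nabla^2W(\theta)-H\big)\omega,\qquad(u_2)_i=\gamma_i\sum_kw_{ik}\int_{t-\tau_{ik}}^t(\dot q_i-\dot q_k).
\]
We have $|u_1|\le C|\Pi\theta||\omega|$. Since the weights are symmetric, $|u_2(t)|_1\le2d\max_i\gamma_i\int_{t-h}^t|\dot q|_1$. With \eqref{eq:gron}, this gives
\[
\|u_2\|\le2dh\max_i\gamma_i\,\|\dot q\|+C\|x_0\| .
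\]
By \eqref{eq:sg}, we can absorb $\|u_2\|$ in \eqref{eq:b1}. Together with \eqref{eq:b2}, we obtain
\[
\|\dot q\|+\|\omega\|+\sum_{i,k}\|w_{ik}z_{ik}\|\le C\Big(\|x_0\|+\|\omega\|\max_{[h,t]}|\Pi\theta|\Big).
\]
As long as $|\Pi\theta|$ is below a fixed small threshold, the last term can be absorbed too. Then $\|\omega\|\le C\|x_0\|$, and so $|\Pi\theta(t)|\le C\|x_0\|$. By continuity, the threshold is never reached if $\|x_0\|$ is small. Since $|y_{ik}-z_{ik}|\le\int_{t-h}^t|\dot q|_1$, we conclude that
\begin{equation}\label{eq:L1}
\int_0^\infty\big(E+|\dot q|\big)\le C\|x_0\| .
\end{equation}

Hence $\theta$, $q$ and $\varphi$ converge, and $|\Pi\theta|+|q|+|\varphi|\le C\|x_0\|$. The equation $M\dot\omega=-D\omega-\varphi$ shows that $|\omega|\le C\|x_0\|$ and that $\omega$ converges. Its limit is zero by \eqref{eq:L1}, so $\varphi\to0$ as well. On a persistent link, \eqref{eq:L1} forces $\bar q_i=\bar q_k$. Together with \eqref{eq:alg}, this proves (i) and (ii).

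For (iii), let $R(t)=\int_t^\infty E$. After decreasing $r$, we may apply \eqref{eq:L1} from any initial time $t$. With Lemma~\ref{lem:obs}, this gives
\[
R(t+T)\le R(t)\le C\|x_t\|\le C\big(R(t-h)-R(t+T)\big),\qquad t\ge h .
\]
So $R$ decays exponentially, and so does $\|x_t\|\le CR(t-h)$. \qed

\end{document}
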